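# A short proof of the sharp oscillation–stability threshold for linear delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stavroulakis and Braverman found the sharp bound $\Lambda(s)$ on the distance between zeros that forces an oscillatory solution of $x'(t)+c(t)x(\tau(t))=0$ to be bounded, with no sign condition on $c$. We prove their theorem at full strength by integrating one inequality for the total variation of $x$ between two zeros. No comparison solution or comparison theorem is needed. The argument also gives the optimal amplitude factor $e^{\ell-\Lambda(s)}$ for a semicycle of length $\ell\ge2$.

## 1. The theorem and its earlier proofs

Consider

$$x'(t)+c(t)\,x(\tau(t))=0. \tag{1}$$

Here $c:[0,\infty)\to\mathbb R$ is locally integrable and of arbitrary sign. The function $\tau$ is measurable, $\tau(t)\le t$, and $\tau(t)\to\infty$ as $t\to\infty$. A *solution* is a locally absolutely continuous function on a half-line $[t_0,\infty)$ that satisfies (1) for almost all large $t$.

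A solution is *oscillatory* if it has arbitrarily large zeros. A *semicycle* is an interval $(a,b)$ on which $x\neq0$, with $x(a)=x(b)=0$. For $\ell\ge0$, an oscillatory solution is *$\ell$-rapidly oscillating* if $\int_a^b|c|\le\ell$ whenever $a$ is sufficiently large and $x$ has no zero in $(a,b)$. Put

$$\Lambda(s)=2+s-\sqrt{2s}-\ln\bigl(\sqrt{2s}-1\bigr),\qquad 1\le s\le2 .$$

**Theorem 1** (Stavroulakis and Braverman [5, Theorem 3.6]). *Let $1\le s\le 2$, and suppose that*

$$\int_{\tau(t)}^t|c(u)|\,du\le s\quad\text{for all large }t. \tag{2}$$

*Let $x$ be an $\ell$-rapidly oscillating solution of (1). If $\ell\le\Lambda(s)$, then $x$ is bounded. If $\ell<\Lambda(s)$, then $x(t)\to0$ as $t\to\infty$.*

The threshold is sharp. It connects Myshkis's constant $2=\Lambda(2)$ from [4] with Lillo's constant $\frac{11}{4}+\ln2=\frac98+\Lambda(\frac98)$ from [3].

**Earlier proofs.** The proof in [5] first constructs the solution of the nonlinear problem

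$$\psi'=\min\{1,\max\{s-t,\psi\}\},\qquad\psi(0)=0,$$

and computes its linear, quadratic and exponential pieces. It then splits a semicycle of $x$ into an ascent and a descent. The ascent is compared with $\psi$ piece by piece, using a continuity argument and a Gronwall estimate. The case $s=2$ is treated separately.

The authors remark in [5] that the piecewise comparison could be replaced by a change of variables and a comparison principle. Their sequel [2] works in that framework, extends $\Lambda$ to $1/e<s<1$, and describes the solutions on the threshold. This is the simplest earlier route I know. It still needs the function $\psi$, an analysis of its switching point, a comparison theorem for differential inequalities, and a separate estimate for the descent. The further results of [2] are not treated here.

**What is new.** The contribution is the proof in Section 2, which needs none of those four ingredients. It rests on two observations.

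1. The total variation of $x$ is nondecreasing over the *whole* semicycle and reaches at least twice the amplitude. If it is used as the unknown, the ascent and the descent need not be distinguished.
2. If the influence of the past is split at one fixed level $\theta$, the variables in the resulting differential inequality separate. A single integration then gives $\Lambda(s)$.

The resulting Lemma 2 has an explicit constant, which is optimal for every $\ell\ge2$, including $\ell>\Lambda(s)$.

The other ingredients are classical. Estimate (6) below, and the plan of contracting the amplitude after a zero, come from the method of Myshkis and Yorke [4, 6] and are also used in [5]. Separating variables in a differential inequality is the device behind Bihari's lemma [1]. No result from these papers is assumed. Beyond the fundamental theorem of calculus, we use only the substitution rule

$$\int_a^b f(w(t))\,w'(t)\,dt=\int_{w(a)}^{w(b)}f(y)\,dy$$

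for continuous $f$ and absolutely continuous $w$.

## 2. The proof

Put

$$\theta=\sqrt{2s}-1\in(0,1],\qquad \kappa=\sqrt{2s}-s=\frac{1-\theta^2}{2},$$

so that $\Lambda(s)=2-\ln\theta-\kappa$. The function

$$F(m)=\begin{cases}2m/\theta,&0\le m\le\theta,\\ 2+\ln(m/\theta),&m\ge\theta,\end{cases}$$

is an increasing bijection of $[0,\infty)$, and $F(1)=\Lambda(s)+\kappa$. Define $q$ by

$$F(q)=\ell+\kappa. \tag{3}$$

Thus $q\le1$ if $\ell\le\Lambda(s)$, and $q<1$ if $\ell<\Lambda(s)$.

For large $t$, let $\tau_*(t)=\inf_{u\ge t}\tau(u)$ and $\sigma(t)=\tau_*(\tau_*(t))$. The function $\sigma$ is nondecreasing, $\sigma(t)\le t$, and $\sigma(t)\to\infty$. Call a zero $a$ of $x$ *late* if (1), (2) and the bound on zero-free intervals are all in force on $[\sigma(a),\infty)$. Every sufficiently large zero is late, and so is every zero that follows a late one.

**Lemma 2.** *Let $(a,b)$ be a semicycle with $a$ late, and let $M>0$. If $|x|\le M$ on $[\sigma(a),a]$, then $|x|\le qM$ on $[a,b]$.*

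*Proof.* By linearity we may take $M=1$. Let $m=\max_{[a,b]}|x|$, and for $t\in[a,b]$ put

$$r(t)=\int_a^t|c|,\qquad v(t)=\int_a^t|x'| .$$

Then $r(b)\le\ell$. Since $x(a)=x(b)=0$, we also have $|x|\le v$ on $[a,b]$ and $v(b)\ge2m$. For $y\ge0$ define

$$h(y)=\max\{\theta,\min\{y,m\}\},\qquad g(y)=\max\{0,\min\{1,s-y\}-\theta\}.$$

We claim that

$$\frac{|x(\tau(t))|}{h(v(t))}\le1+\frac{g(r(t))}{\theta}\qquad(a\le t\le b). \tag{4}$$

If $\tau(t)\ge a$, then (4) holds because

$$|x(\tau(t))|\le\min\{v(t),m\}\le h(v(t)). \tag{5}$$

If $\tau(t)<a$, then for every $u\in[\tau(t),a]$ both $u$ and $\tau(u)$ lie in $[\sigma(a),a]$. So on $[\tau(t),a]$ we have $|x|\le1$, and $|x'|\le|c|$ almost everywhere. Using $x(a)=0$ and (2), we get

$$|x(\tau(t))|\le\min\Bigl\{1,\int_{\tau(t)}^a|c|\Bigr\}\le\min\{1,s-r(t)\}. \tag{6}$$

This is at most $\theta+g(r(t))$, and $h\ge\theta$, so (4) holds again.

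Multiply (4) by $|c(t)|$. By (1), this gives $v'/h(v)\le(1+g(r)/\theta)\,r'$ almost everywhere. Integrating over $[a,b]$ and using $v(b)\ge 2m$ and $r(b)\le\ell$, we obtain

$$\int_0^{2m}\frac{dy}{h(y)}\le\ell+\frac1\theta\int_0^\infty g(y)\,dy. \tag{7}$$

The left side equals $F(m)$. Indeed, if $m\le\theta$, then $h\equiv\theta$. If $m\ge\theta$, the intervals $[0,\theta]$, $[\theta,m]$ and $[m,2m]$ contribute $1$, $\ln(m/\theta)$ and $1$.

The region under $g$ is a trapezoid of height $1-\theta$ with parallel sides $s-1$ and $s-\theta$. Since $2s=(1+\theta)^2$, its area is

$$\tfrac12(1-\theta)(2s-1-\theta)=\tfrac12(1-\theta)(1+\theta)\,\theta=\theta\kappa .$$

Hence (7) reads $F(m)\le\ell+\kappa=F(q)$, and so $m\le q$. ∎

*Proof of Theorem 1.* Let $\ell\le\Lambda(s)$, so that $q\le1$. Take a late zero $z$ and any $M>0$ with $|x|\le M$ on $[\sigma(z),z]$. Every point after $z$ at which $x\ne0$ lies in a semicycle $(a,b)$ with $a\ge z$.

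Suppose that $|x|$ takes a value $N>M$ after $z$. Let $w$ be the first point after $z$ at which it does so, and let $(a,b)$ be the semicycle containing $w$. On $[\sigma(z),a]$ the function $|x|$ is bounded by some $M'\in(0,N)$. Lemma 2 then gives $N\le qM'<N$, a contradiction. Thus $|x|\le M$ on $[\sigma(z),\infty)$, and $x$ is bounded.

Lemma 2 now applies with this same $M$ to every semicycle after $z$, so

$$|x|\le qM\quad\text{on }[z,\infty). \tag{8}$$

Let $L=\limsup_{t\to\infty}|x(t)|<\infty$. Any $M>L$ is admissible in (8) once $z$ is large enough, so $L\le qL$. If $\ell<\Lambda(s)$, then $q<1$, and therefore $L=0$. ∎

**Remark.** The value of $\theta$ need not be guessed. Inequality (7) holds for every $\theta\in(0,1]$ and yields the threshold

$$2-\ln\theta-\frac{(1-\theta)(2s-1-\theta)}{2\theta}.$$

Its derivative in $\theta$ is $\bigl(2s-(1+\theta)^2\bigr)/(2\theta^2)$. It is therefore largest at $\theta=\sqrt{2s}-1$, where it equals $\Lambda(s)$.

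## 3. Sharpness

This section and the next are not needed for Theorem 1. The example below is the periodic solution of [5, Example 4.1], with the length of its exponential piece left free.

Let $\ell\ge2-\kappa=1+s-\theta$; this includes every $\ell\ge2$. Then (3) gives $q\ge\theta$ and

$$q=e^{\ell-\Lambda(s)}.$$

Define $x$, $c$ and $\tau$ on $[0,\ell)$ by the following table.

| interval | $x(t)$ | $c(t)$ | $\tau(t)$ |
|---|---|---|---|
| $[0,\,s-\theta)$ | $\int_0^t\min\{1,s-u\}\,du$ | $-1$ | $\max\{-1,\,t-s\}$ |
| $[s-\theta,\,\ell-1)$ | $\theta e^{t-s+\theta}$ | $-1$ | $t$ |
| $[\ell-1,\,\ell)$ | $q(\ell-t)$ | $1$ | $\ell-1$ |

Extend them to $\mathbb R$ by $x(t+\ell)=qx(t)$, $c(t+\ell)=c(t)$ and $\tau(t+\ell)=\tau(t)+\ell$. The pieces of $x$ join continuously, because

$$\int_0^{s-\theta}\min\{1,s-u\}\,du=\theta(s-\theta)+\theta\kappa=\theta,\qquad \theta e^{\ell-1-s+\theta}=q .$$

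Since $x(t)=-t$ on $[-1,0]$, equation (1) holds in the interior of each interval of the table, and hence almost everywhere. Also $|c|\equiv1$ and $0\le t-\tau(t)\le s$, so (2) holds.

The zeros of $x$ are the multiples of $\ell$, and its maximum on $[(n-1)\ell,n\ell]$ is $q^n$. For $\ell=\Lambda(s)$ the solution is periodic and does not tend to zero. For every $\ell>\Lambda(s)$ it is unbounded. So neither assertion of Theorem 1 can be improved. Finally, $\sigma(0)=-1$, so equality is attained in Lemma 2 with $(a,b)=(0,\ell)$ and $M=1$.

## 4. The companion stability theorems

The same proof gives the other stability results for oscillatory solutions in [5].

**Corollary 3** ([5, Theorem 3.3]). *Even without (2), an $\ell$-rapidly oscillating solution is bounded if $\ell\le2$, and tends to zero if $\ell<2$.*

*Proof.* Run Section 2 with $s=2$, so that $\theta=1$, $g\equiv0$ and $\Lambda(s)=2$. Hypothesis (2) was used only to prove (4) when $\tau(t)<a$. That case now follows from $|x(\tau(t))|\le1\le h(v(t))$. ∎

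**Corollary 4** ([5, Theorem 3.7]). *Assume the hypotheses of Theorem 1 with $\ell<\Lambda(s)$, or those of Corollary 3 with $\ell<2$. Suppose there are $H,D>0$ such that $t-\sigma(t)\le H$ and $\int_{\sigma(t)}^t|c|\ge D$ for all large $t$. Then $x$ decays exponentially. More precisely, with $\delta=(\lfloor\ell/D\rfloor+2)H$,*

$$\sup_{[t+n\delta,\infty)}|x|\le q^n\max_{[t,t+\delta]}|x|\qquad\text{for all large }t\text{ and all integers }n\ge1 .$$

*Proof.* Far enough to the right, the integral of $|c|$ over any interval of length $H$ is at least $D$. So for large $t$ its integral over $[t+H,t+\delta]$ exceeds $\ell$, and this interval contains a zero $z$ of $x$. Since $[\sigma(z),z]\subset[t,t+\delta]$, estimate (8) gives the case $n=1$. Iterating gives the general case. ∎

**Corollary 5** (the $3/2$ theorem for measurable parameters, [5, Theorem 2.1]). *Let $c\ge0$, and let (2) hold with some $s\le3/2$. Then every oscillatory solution is bounded. If $s<3/2$, every oscillatory solution tends to zero.*

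*Proof.* We may assume $s\ge1$. Let $(a,b)$ be a semicycle with $a$ large, and normalize so that $x>0$ on $(a,b)$ and $|x|\le1$ on $[\sigma(a),a]$. For almost every $t\in(a,b)$ with $\tau(t)\ge a$, we have $x'(t)\le0$. For almost every other $t\in(a,b)$, estimate (6) gives $x'(t)\le r'(t)\min\{1,s-r(t)\}$. Hence on $[a,b]$

$$x\le\int_0^s\min\{1,s-y\}\,dy=s-\tfrac12 .$$

So the conclusion of Lemma 2 holds with $q=s-\frac12$, whatever the length of the semicycle. The deduction of Theorem 1 from Lemma 2 now applies unchanged. ∎
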